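\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ctn}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}

\title[Intermediate algebras]{Intermediate algebras of C*-irreducible
inclusions of UHF algebras}
\author{Claude}
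\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a C*-irreducible inclusion of UHF algebras whose intermediate
algebras include a non-nuclear algebra and, for every $0\leq r\leq\infty$, a
simple AH algebra with radius of comparison $r$. We also determine when a
finite chain of simple separable unital C*-algebras can be re-embedded, within
the same approximate unitary equivalence classes, so that the smallest algebra
excises every state of the largest.
\end{abstract}

\maketitle

\section{Introduction}

A unital inclusion $B\subseteq A$ is called C*-irreducible if every C*-algebra
between $B$ and $A$ is simple. R{\o}rdam introduced this notion in \cite{Ror23}
as a counterpart of irreducibility for subfactors. In many of the basic
examples, such as those coming from outer actions of finite groups, a Galois
correspondence lists all the intermediate algebras, and these closely resemble
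the two ends. One would like to know how much of this resemblance is due to
C*-irreducibility alone, and in particular whether regularity of $A$ and $B$
passes to the algebras in between.

In \cite[Theorem~6.8]{Ror23}, R{\o}rdam constructed C*-irreducible inclusions of
UHF algebras, and in \cite[Question~6.11]{Ror23} he asked whether the
intermediate algebras of a C*-irreducible inclusion of simple AF algebras must
be AF. Echterhoff and R{\o}rdam showed in \cite{ER} that they need not be. Their
examples come from finite group actions on irrational rotation algebras, and the
intermediate algebras are still nuclear and $\cZ$-stable. More serious
irregularity is known in other settings. Dadarlat modeled AF algebras by
non-nuclear subalgebras \cite{Dad}, and Sarkowicz placed non-$\cZ$-stable
algebras between $\cZ$-stable ones \cite{Sar}, in both cases with no
irreducibility requirement. Suzuki placed non-nuclear algebras directly above
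and below Kirchberg algebras, with nothing in between \cite{Suz}. To our
knowledge, it has remained open whether the intermediate algebras of a
C*-irreducible inclusion of AF algebras have to be nuclear, or $\cZ$-stable.

We show here that both properties fail, and that they fail in a single
inclusion. We write $\cQ$ for the universal UHF algebra and $\rc$ for the radius
of comparison.

\begin{thm}\label{thm:main}
There is a C*-irreducible inclusion $B\subseteq A$, with $A\cong B\cong\cQ$,
which has the following intermediate algebras.
\begin{enumerate}
\item An increasing family of simple AH algebras, indexed by $r\in[0,\infty]$,
whose member with index $r$ has radius of comparison $r$.
\item A C*-algebra which is not nuclear.
\end{enumerate}
\end{thm}

\begin{rmk}
The algebras in (1) with $r>0$ are not $\cZ$-stable, by \cite{Ror04}. An
inclusion which is $\cZ$-stable in the sense of \cite{Sar} has only
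$\cZ$-stable intermediate algebras. Thus a C*-irreducible inclusion of UHF
algebras need not be a $\cZ$-stable inclusion.
\end{rmk}

The main tool applies well beyond this example. We say that $B$ \emph{supports}
$A$ if every nonzero positive element of $A$ Cuntz dominates a nonzero positive
element of $B$. We call $B\subseteq A$ \emph{excising} if every state of $A$ can
be excised by elements of $B$; see Definition~\ref{dfn:excise}. An excising
inclusion of a simple algebra is C*-irreducible.

\begin{thm}\label{thm:chain}
Let $A_0,\ldots,A_q$ be simple separable unital infinite dimensional
C*-algebras, and let $\psi_i\colon A_{i-1}\to A_i$ be unital homomorphisms for
$i=1,\ldots,q$. The following are equivalent.
\begin{enumerate}
\item For each $i$, the algebra $(\psi_i\circ\cdots\circ\psi_1)(A_0)$ supports
$A_i$.
\item There are unital homomorphisms $\psi_i'$, approximately unitarily
equivalent to $\psi_i$, such that
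$(\psi_q'\circ\cdots\circ\psi_1')(A_0)\subseteq A_q$ is excising.
\end{enumerate}
The inclusion in (2) is C*-irreducible.
\end{thm}

Neither nuclearity nor comparison is assumed here. When comparison is
available, condition (1) holds automatically.

\begin{cor}\label{cor:main}
Let $C$ be a simple separable unital infinite dimensional C*-algebra.
\begin{enumerate}
\item Let $A$ be simple, separable and unital, and either purely infinite, or
exact and stably finite with $\rc(A)=0$. Every unital embedding $C\to A$ is
approximately unitarily equivalent to one whose image is C*-irreducible in $A$.
\item $C$ is isomorphic to an intermediate algebra of an excising inclusion of
UHF algebras if and only if $C$ embeds unitally in a UHF algebra and is
supported by a unital UHF subalgebra.
\item Suppose that $C$ is exact and stably finite, with $\rc(C)=0$. Then $C$ is
isomorphic to an intermediate algebra of a C*-irreducible inclusion of UHF
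algebras if and only if $C$ contains a UHF algebra unitally and embeds unitally
in a UHF algebra.
\end{enumerate}
\end{cor}

Part (1) extends \cite[Theorem~6.8]{Ror23}, and covers the case of simple AF
algebras, which was anticipated there. Part (2) concerns excising inclusions. It
would describe the intermediate algebras of all C*-irreducible inclusions of UHF
algebras if the following question, which we leave open, had a positive answer.

\begin{qst}
If $B\subseteq A$ is C*-irreducible and $B$ is a UHF algebra, does $B$ support
$A$?
\end{qst}

The proof of Theorem~\ref{thm:main} has two parts. In the first, we merge a
system of Villadsen type \cite{Vil} with a system of the kind used by Dadarlat
\cite{Dad}. In the diagram below, $X$ is an infinite product of copies of $S^2$
and $S$ is a residually finite dimensional algebra which is not of type I.
Double arrows stand for coordinate projections, and dotted arrows for finite
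dimensional representations of small relative size.
\[
\begin{tikzcd}[column sep=2.2em]
C(X,S)\arrow[r,Rightarrow]\arrow[r,dotted,shift right=2]
& C(X,M_{K_1}(S))\arrow[r,Rightarrow]\arrow[r,dotted,shift right=2]
& C(X,M_{K_2}(S))\arrow[r,Rightarrow]\arrow[r,dotted,shift right=2] & \cdots\\
\bC\arrow[r]\arrow[u,hook] & M_{K_1}\arrow[r]\arrow[u,hook]
& M_{K_2}\arrow[r]\arrow[u,hook] & \cdots
\end{tikzcd}
\]
The rows have limits $C$ and $B$. The dotted arrows make $B\subseteq C$
excising. We obtain intermediate algebras by limiting the coordinates on which
the functions may depend, or the subalgebra of $S$ in which they take values.

In the second part, we embed $C$ in $A=\cQ$ so that $B$ excises the states of
$A$ as well. Starting from any embedding, we take an element of $A$ which
excises a given state, and an element of $B$ which excises its restriction to
$C$. We rotate the second element into the first by a unitary which almost
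commutes with a prescribed finite subset of $C$. The Baire category theorem then
handles all states at once. Moving states by almost commuting unitaries is an
idea of Kishimoto, Ozawa and Sakai \cite{KOS}. We need a version for arbitrary
states of a subalgebra, with the unitaries taken in the ambient algebra, and we
derive it from quasicentral approximate units.

Section~\ref{sec:prelim} collects what we need on comparison and excision.
Section~\ref{sec:construction} contains the construction of $B\subseteq C$, and
Section~\ref{sec:rc} the computation of the radii of comparison. In
Section~\ref{sec:embedding} we perturb the embedding and prove the results
stated above.

\section{Preliminaries}\label{sec:prelim}

Inclusions are unital, and UHF algebras are infinite dimensional. We write
$\bN_0=\{0,1,2,\ldots\}$. For positive elements $a$ and $b$ in matrix algebras
over $A$, the notation $b\precsim a$ means that $v_nav_n^*\to b$ for some
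sequence $(v_n)$. If $\|a-b\|<\delta$, then $(b-\delta)_+=r^*ar$ for some $r$,
by \cite[Lemma~2.2]{KR}. The same conclusion therefore holds for every
$\delta>0$ when $b\precsim a$.

\begin{dfn}[\cite{Tom}]
Let $A$ be unital, exact and stably finite. For a tracial state $\tau$ and
$a\in M_\infty(A)_+$, put $d_\tau(a)=\lim_n\tau(a^{1/n})$, using the
unnormalized trace on matrices. Then $\rc(A)$ is the infimum of the numbers
$r\geq0$ with the following property: if $d_\tau(b)+r<d_\tau(a)$ for all $\tau$,
then $b\precsim a$. The infimum of the empty set is $\infty$.
\end{dfn}

The first of the next two notions is taken from \cite{KM}, and the second is the
relative excision property of \cite[Section~3]{Ror23}.

\begin{dfn}\label{dfn:excise}
Let $B\subseteq A$ be an inclusion.
\begin{enumerate}
\item $B$ \emph{supports} $A$ if for every nonzero $a\in A_+$ there is a nonzero
$b\in B_+$ with $b\precsim a$ in $A$.
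\item $B$ \emph{excises} a state $\varphi$ of $A$ if for every finite set
$G\subseteq A$ and every $\eta>0$ there is $h\in B_+$ with $\|h\|=1$ and
\[
\|hah-\varphi(a)h^2\|<\eta\qquad(a\in G).
\]
The inclusion is \emph{excising} if $B$ excises every state of $A$.
\end{enumerate}
\end{dfn}

The states excised by $B$ form a weak* closed set, and it suffices to test the
condition on a dense subset of $A$. Every pure state of $A$ is excised by $A$
itself \cite[Proposition~2.2]{AAP}. If $A$ is simple, unital and infinite
dimensional, its pure states are dense in its state space \cite[11.2.4]{Dix}, so
the trivial inclusion $A\subseteq A$ is excising.

Approximately unitarily equivalent homomorphisms send a positive element to
Cuntz equivalent elements. Hence if the image of one of them supports the
codomain, so does the image of the other.

\begin{lem}\label{lem:excise}
Let $B\subseteq A$ be an inclusion.
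\begin{enumerate}
\item Suppose that $B$ excises $\varphi$. For every finite $G\subseteq A$ and
$\eta>0$, there is a nonzero hereditary subalgebra $H\subseteq B$ such that
$\|eae-\varphi(a)e^2\|<\eta$ for all $a\in G$ and all positive contractions
$e\in H$.
\item Suppose that $B$ is simple and $B\subseteq A$ is excising. Then every
intermediate algebra $D$ is simple and is supported by $B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $h$ as in Definition~\ref{dfn:excise} with tolerance $\eta/2$.
Let $H$ be the hereditary subalgebra of $B$ generated by $(h-1+\delta)_+$, where
$0<\delta<1$. A positive contraction $e\in H$ satisfies $\|he-e\|\leq\delta$, so
\[
\|eae-\varphi(a)e^2\|\leq\|hah-\varphi(a)h^2\|+4\delta\|a\|.
\]
Now take $\delta$ small.

For (2), let $a\in D_+$ have norm one. Excising a state which takes the value
$1$ at $a$, we find $h\in B_+$ of norm one with $\|hah-h^2\|<1/2$. Then
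$0\neq(h^2-1/2)_+\precsim a$ in $D$, so $B$ supports $D$. Moreover, the closed
ideal of $D$ generated by $a$ contains a nonzero element of $B$. Since $B$ is
simple, this ideal contains $1$.
\end{proof}

\begin{lem}\label{lem:simple}
Let $B$ be simple, unital and infinite dimensional, and let $H\subseteq B$ be a
nonzero hereditary subalgebra.
\begin{enumerate}
\item For every $N$ there are pairwise orthogonal positive contractions
$e_1,\ldots,e_N\in H$ and nonzero elements $e_i^0\in H_+$ with
$e_ie_i^0=e_i^0$.
\item For every nonzero $b\in B_+$ there is a nonzero $b'\in H_+$ with
$b'\precsim b$.
\item Let $B\subseteq A$, where $A$ is simple and either purely infinite, or
exact and stably finite with $\rc(A)=0$. Then $B$ supports $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $B$ has no minimal projections, $H$ is infinite dimensional. It therefore
contains $N$ pairwise orthogonal positive elements of norm one, and (1) follows
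by functional calculus.

For (2), take a nonzero $e\in H_+$. By simplicity there is $v\in B$ with
$evb^{1/2}\neq0$. Put $b'=evbv^*e$.

Part (3) is clear if $A$ is purely infinite. Otherwise, fix a nonzero
$a\in A_+$. Simplicity of $A$ and compactness of its trace space give
$\inf_\tau d_\tau(a)>0$. Take $e_1,\ldots,e_N\in B$ as in (1). Repeated use of
(2) gives a nonzero $b\in B_+$ with $b\precsim e_i$ for every $i$. Then
$d_\tau(b)\leq1/N$ for all $\tau$, so $b\precsim a$ if $N$ is large.
\end{proof}

We will also use the following two results.

\begin{thm}[Blackadar \cite{Bla}]\label{thm:blackadar}
A C*-algebra which is not of type I has a non-nuclear C*-subalgebra.
\end{thm}

\begin{thm}[Schafhauser {\cite[Theorem~D]{Sch}}]\label{thm:schafhauser}
Let $C$ be a separable unital nuclear C*-algebra which satisfies the UCT.
Suppose that $C$ has a faithful tracial state $\tau$ with
$\tau_*(K_0(C))\subseteq\bQ$. Then $C$ embeds unitally in $\cQ$.
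\end{thm}

This is the case of the cited theorem in which the codomain is $\cQ$ and the map
on $K_0$ is $\tau_*$. The trace is amenable because $C$ is nuclear.

\section{Construction}\label{sec:construction}

In this section we build an excising inclusion $B\subseteq C$, together with the
intermediate algebras required in Theorem~\ref{thm:main}.

\begin{ctn}\label{ctn}
We fix the following data.
\begin{enumerate}
\item View $M_2\subseteq M_4\subseteq\cdots\subseteq M_{2^\infty}$ in the usual
way. Let $T$ be the algebra of those sequences in $\prod_{j\geq1}M_{2^j}$ which
converge in $M_{2^\infty}$, and put
\[
S=\{f\in C([0,1],T): f(0)\in\bC1\}.
\]
The algebra $T$ is an extension of $M_{2^\infty}$ by $\bigoplus_jM_{2^j}$. Thus
$S$ is separable, unital, nuclear and residually finite dimensional, and it has
$M_{2^\infty}$ as a quotient. By Theorem~\ref{thm:blackadar}, we can fix a
non-nuclear subalgebra $S_0\subseteq S$. Adjoining the unit if necessary, we
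assume that $1\in S_0$.

\item Put $X=(S^2)^{\bN_0}$. Choose a dense sequence $(y_i)_{i\in\bN_0}$ in $X$
and a separating sequence $(\rho_j)_{j\in\bN_0}$ of unital finite dimensional
representations of $S$. Choose a surjection $m\mapsto(n(m),i(m),j(m))$ from
$\bN_0$ onto $\bN_0^3$ with $n(m)\leq m$ for all $m$. Put $\pi_m=\rho_{j(m)}$,
and let $\nu_m$ be its dimension.

\item For $n\in\bN_0$, choose a multiple $l_{n+1}$ of $n+1$ with
$l_{n+1}\geq2^{n+2}\nu_n$, and put $d_{n+1}=l_{n+1}-\nu_n$. Put $K_0=s_0=1$, and
\[
K_n=l_1l_2\cdots l_n,\qquad s_n=d_1d_2\cdots d_n.
\]
Then $d_{n+1}\geq3$ and $d_{n+1}/l_{n+1}\geq1-2^{-n-2}$, so $s_n/K_n$ decreases
to a limit $\kappa>0$.

\item For $0\leq i<d_{n+1}$, define $P_{n,i}\colon X\to X$ by
\[
P_{n,i}(x)_j=x_{jd_{n+1}+i}\qquad(j\in\bN_0).
\]
For $n\leq m$, put $R_{n,m}=P_{n,0}\circ\cdots\circ P_{m-1,0}$, with $R_{n,n}$
the identity. These maps are surjective. Choose $x_m\in X$ with
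$R_{n(m),m}(x_m)=y_{i(m)}$.

\item Put $C_n=C(X,M_{K_n}(S))$. Define a unital injective homomorphism
$\gamma_n\colon C_n\to C_{n+1}$ by
\begin{equation}\label{eq:gamma}
\gamma_n(f)=\diag\bigl(f\circ P_{n,0},\ldots,f\circ P_{n,d_{n+1}-1},\,
\pi_n(f(x_n))\bigr).
\end{equation}
Here $\pi_n$ is applied entrywise, so the last block is a constant scalar matrix
of size $K_n\nu_n$. Put $\gamma_{m,n}=\gamma_{m-1}\circ\cdots\circ\gamma_n$. Let
$C$ be the direct limit, and regard each $C_n$ as a subalgebra of $C$.

\item The constant scalar matrices $M_{K_n}\subseteq C_n$ form a subsystem. Let
$B$ be its limit. Since $n!$ divides $K_n$, we have $B\cong\cQ$.

\item The constant functions $M_{K_n}(S_0)\subseteq C_n$ form a subsystem as
well. Let $D$ be its limit.

\item For $t\in[0,\infty]$, let $C_n^{(t)}\subseteq C(X,M_{K_n})$ consist of the
functions which depend only on the coordinates $j$ with $j+1\leq ts_n$. If
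$j+1\leq ts_n$ and $i<d_{n+1}$, then $jd_{n+1}+i+1\leq ts_{n+1}$. Hence
$\gamma_n(C_n^{(t)})\subseteq C_{n+1}^{(t)}$. Let $C^{(t)}$ be the limit of this
subsystem.
\end{enumerate}
\end{ctn}

The algebras $D$ and $C^{(t)}$ lie between $B$ and $C$. Each $C^{(t)}$ is an AH
algebra, the family increases with $t$, and $C^{(0)}=B$.

\begin{prp}\label{prp:construction}
With the notation of Construction~\ref{ctn}, the following hold.
\begin{enumerate}
\item The inclusion $B\subseteq C$ is excising. In particular, $C$, $D$ and all
the algebras $C^{(t)}$ are simple.
\item $D$ is not nuclear.
\item $C$ embeds unitally in $\cQ$.
\end{enumerate}
\end{prp}

\begin{proof}
We begin with (1). Fix $n$. For $m\geq n$, define a finite dimensional
representation of $C_n$ by
\[
\sigma_m(f)=\pi_m\bigl(f(R_{n,m}(x_m))\bigr).
\]
By items (2) and (4) of the construction, these include the representations
$f\mapsto\rho_j(f(y_i))$ for all $i$ and $j$, so they form a separating family.

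Call a finite dimensional representation $\sigma$ of $C_n$ a \emph{constant
summand at stage $m$} if there is a scalar isometry $V$ with
$\gamma_{m,n}(f)V=V\sigma(f)$ for all $f\in C_n$. The first diagonal block of
$\gamma_{m,n}(f)$ is $f\circ R_{n,m}$. Hence $\sigma_m$ is a constant summand at
stage $m+1$, located in the last block of \eqref{eq:gamma} for $\gamma_m$. Any
constant summand at stage $m$ reappears at stage $m+1$ in each of the other
$d_{m+1}$ blocks. It follows that any finite direct sum of the representations
$\sigma_m$, with repetitions allowed, is a constant summand at some stage.

Let $\varphi$ be a state of $C$, let $G\subseteq C_n$ be finite, and let
$\eta>0$. By the Hahn--Banach theorem, convex combinations of vector states from
a separating family of representations are dense in the state space. So there
are a constant summand $\sigma$ at some stage $m$, with isometry $V$, and a unit
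vector $\zeta$ such that
\[
|\langle\sigma(f)\zeta,\zeta\rangle-\varphi(f)|<\eta\qquad(f\in G).
\]
Let $h\in M_{K_m}\subseteq B$ be the projection onto $\bC V\zeta$. Then
$h\gamma_{m,n}(f)h=\langle\sigma(f)\zeta,\zeta\rangle h$ for $f\in C_n$. Thus $B$
excises $\varphi$. Simplicity follows from Lemma~\ref{lem:excise}(2).

For (2), consider the maps $M_{K_n}(S_0)\to S_0$ which send a matrix to its
upper left entry. They are unital and completely positive, and by
\eqref{eq:gamma} they are compatible with the connecting maps. They therefore
define a unital completely positive map $D\to S_0$ which restricts to the
identity on the first algebra $S_0$ of the system. If $D$ were nuclear, the
identity map of $S_0$ would be nuclear, contrary to the choice of $S_0$.

For (3), note that the endomorphisms $f\mapsto f(\lambda\,\cdot\,)$ of $S$, for
$\lambda\in[0,1]$, deform $S$ onto $\bC1$. So $C_n$ is nuclear and homotopy
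equivalent to $C(X,M_{K_n})$. Consequently each $C_n$ satisfies the UCT, and $C$
is nuclear and satisfies the UCT. Each $C_n$ has a tracial state, so $C$ has a
tracial state $\tau$, which is faithful by simplicity. Every projection over
$C_n$ is homotopic to a projection over $C(X,M_{K_n})$. As $X$ is connected, the
latter has constant rank, and its trace is that rank divided by $K_n$. Hence
$\tau_*(K_0(C))\subseteq\bQ$, and Theorem~\ref{thm:schafhauser} applies.
\end{proof}

\section{Computation of the radius of comparison of $C^{(t)}$}\label{sec:rc}

The lower bound below is Villadsen's Chern class argument \cite{Vil}. Similar
computations appear in \cite{Tom} and \cite[Section~4]{AHS}.

\begin{prp}\label{prp:rc}
For every $t\in[0,\infty]$, we have $\rc(C^{(t)})=\kappa t$.
\end{prp}

\begin{proof}
For the upper bound we may assume that $t<\infty$. Then $C_n^{(t)}$ is
isomorphic to $C(Y,M_{K_n})$ with $Y=(S^2)^{\lfloor ts_n\rfloor}$. By
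\cite[Corollary~1.2]{EN} and \cite[Proposition~6.2]{Tom},
\[
\rc(C_n^{(t)})\leq\frac{\dim Y}{2K_n}\leq\frac{ts_n}{K_n}.
\]
By \cite[Propositions~3.2.3 and 3.2.4(iii)]{BRTTW}, we get
$\rc(C^{(t)})\leq\liminf_n\rc(C_n^{(t)})\leq\kappa t$.

For the lower bound, let $t'$ be a real number with $0<t'\leq t$. Take $n$ so
large that $N=\lfloor t's_n\rfloor\geq1$. Let $L_j$ be the pullback of the
tautological line bundle on $S^2$ along the $j$-th coordinate of $X$. Let $p$ be
a projection over $C_n^{(t)}$ corresponding to $L_0\oplus\cdots\oplus L_{N-1}$.
Let $M$ be the largest integer such that
\begin{equation}\label{eq:M}
M-N<\frac{\kappa NK_n}{s_n},
\end{equation}
and let $e$ be a constant projection of rank $M$ over $C_n^{(t)}$. Every tracial
state $\tau$ of $C^{(t)}$ satisfies
\begin{equation}\label{eq:gap}
\tau(e)-\tau(p)=\frac{M-N}{K_n}\geq\frac{\kappa N}{s_n}-\frac1{K_n}.
\end{equation}

Suppose that $p\precsim e$ in $C^{(t)}$. Then, for some $m\geq n$, the bundle of
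$\gamma_{m,n}(p)$ is a subbundle of the trivial bundle of $\gamma_{m,n}(e)$. Its
complement $W$ has rank $(M-N)K_m/K_n$. Put $N'=Ns_m/s_n$. By \eqref{eq:gamma},
the bundle of $\gamma_{m,n}(p)$ is the direct sum of
$L_0\oplus\cdots\oplus L_{N'-1}$ and a trivial bundle. Restrict to a copy of
$(S^2)^{N'}$ by fixing all the other coordinates, and put $\alpha_j=c_1(L_j)$.
Since $\alpha_j^2=0$, the total Chern class of $W$ is
\[
\prod_{j=0}^{N'-1}(1+\alpha_j)^{-1}=\prod_{j=0}^{N'-1}(1-\alpha_j).
\]
Its component of degree $2N'$ is nonzero, so the rank of $W$ is at least $N'$.
This gives
\[
M-N\geq\frac{NK_n}{s_n}\cdot\frac{s_m}{K_m}\geq\frac{\kappa NK_n}{s_n},
\]
which contradicts \eqref{eq:M}.

Therefore $p\not\precsim e$, and \eqref{eq:gap} shows that
$\rc(C^{(t)})\geq\kappa N/s_n-1/K_n$. Letting $n\to\infty$, we obtain
$\rc(C^{(t)})\geq\kappa t'$. Taking the supremum over $t'$ completes the proof.
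\end{proof}

\section{Perturbation of the embedding}\label{sec:embedding}

The notation of Construction~\ref{ctn} is not in force again until the proof of
Theorem~\ref{thm:main}. Our first lemma concerns a subalgebra $E$ on which $C$
compresses to scalars. It says that the action of an element of $E$ on $E$ is
also implemented by an element which almost commutes with $C$.

\begin{lem}\label{lem:commutant}
Let $M$ be a unital C*-algebra, let $C\subseteq M$ be a separable unital
subalgebra, and let $\omega$ be a state of $C$. Let $E\subseteq M$ be a
C*-subalgebra such that
\begin{equation}\label{eq:scalar}
wcw'=\omega(c)ww'\qquad(c\in C,\ w,w'\in E).
\end{equation}
Let $z\in E$ be selfadjoint, let $F\subseteq C$ be finite, and let $\ep>0$. Then
there is a selfadjoint $y\in M$ such that
\[
\|[y,c]\|<\ep\quad(c\in F)\qquad\text{and}\qquad yw=zw\quad(w\in E).
\]
\end{lem}

\begin{proof}
Let $(\pi,\mathcal H,\xi)$ be the GNS triple of $\omega$, and put
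$\mathcal H_0=\pi(C)\xi$. Choose an increasing sequence of finite dimensional
subspaces of $\mathcal H_0$ which contain $\xi$ and have dense union in
$\mathcal H$. The projections onto them form an approximate unit for the compact
operators. By \cite[Theorem~1]{Arv}, their convex hull contains an operator $k$
with
\[
\|[k,\pi(c)]\|\,\|z\|<\ep\qquad(c\in F).
\]
This operator is positive, its range is a finite dimensional subspace of
$\mathcal H_0$, and $k\xi=\xi$.

Let $\mathcal H_1\subseteq\mathcal H_0$ be a finite dimensional subspace which
contains the ranges of $k$, $\pi(c)k$ and $\pi(c^*)k$ for all $c\in F$. Choose
$c_1,\ldots,c_N\in C$ so that the vectors $\pi(c_i)\xi$ form an orthonormal basis
of $\mathcal H_1$. Using this basis, identify $B(\mathcal H_1)\otimes E$ with
$M_N(E)$, and define
\[
\Theta\colon B(\mathcal H_1)\otimes E\to M,\qquad
\Theta\bigl((w_{ij})\bigr)=\sum_{i,j=1}^Nc_iw_{ij}c_j^*.
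\]
Since $\omega(c_j^*c_i)=\delta_{ij}$, equation \eqref{eq:scalar} shows that
$\Theta$ is a $*$-homomorphism. In particular, it is contractive.

If $a\in C$ and $\pi(a)\xi=0$, then $w^*a^*aw=\omega(a^*a)w^*w=0$, so $aw=0$ for
all $w\in E$. Write $\theta_{\zeta,\zeta'}$ for the rank one operator
$\langle\,\cdot\,,\zeta'\rangle\zeta$. Expanding in the chosen basis, we conclude
that
\begin{equation}\label{eq:rankone}
\Theta(\theta_{\pi(a)\xi,\pi(a')\xi}\otimes w)=aw(a')^*
\end{equation}
whenever $w\in E$, $a,a'\in C$, and $\pi(a)\xi,\pi(a')\xi\in\mathcal H_1$.

Put $y=\Theta(k\otimes z)$. The operator $k$ is a linear combination of operators
$\theta_{\zeta,\zeta}$ with $\zeta$ in its range. So, for $c\in F$, equation
\eqref{eq:rankone} gives
\[
cy=\Theta(\pi(c)k\otimes z)\qquad\text{and}\qquad yc=\Theta(k\pi(c)\otimes z).
\]
Hence $\|[y,c]\|\leq\|[k,\pi(c)]\|\,\|z\|<\ep$. Finally, for $w\in E$ we have
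$w=\Theta(\theta_{\xi,\xi}\otimes w)$ by \eqref{eq:rankone}, and therefore
\[
yw=\Theta(k\theta_{\xi,\xi}\otimes zw)=\Theta(\theta_{\xi,\xi}\otimes zw)=zw.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rotation}
Let $B\subseteq C\subseteq A$ be simple separable unital infinite dimensional
C*-algebras. Suppose that $B\subseteq C$ is excising and that $B$ supports $A$.
Let $\varphi$ be a state of $A$, let $F\subseteq C$ and $G\subseteq A$ be finite,
and let $\ep>0$. Then there are a unitary $u\in A$ and an element $h\in B_+$ of
norm one such that
\[
\|[u,c]\|<\ep\quad(c\in F)\qquad\text{and}\qquad
\|hu^*auh-\varphi(a)h^2\|<\ep\quad(a\in G).
\]
\end{lem}

\begin{proof}
Put $\omega=\varphi|_C$. Choose increasing sequences of finite sets $F_n$ and
$G_n$ whose unions are dense in the unit balls of $C$ and of $A$, respectively.
For each $n\geq1$ we construct four contractions $e_n$, $f_n$, $x_n$ and $h_n$.

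Apply Lemma~\ref{lem:excise}(1) to $B\subseteq C$, $\omega$, $F_n$ and $1/n$. In
the resulting hereditary subalgebra of $B$, take $N>n|F_n|$ orthogonal positive
contractions as in Lemma~\ref{lem:simple}(1). The sum of their squares is at
most $1$, so one of them, which we call $e_n$, satisfies
$\sum_{c\in F_n}\varphi(c^*e_n^2c)<1/n$. Thus
\begin{equation}\label{eq:en}
\|e_nce_n-\omega(c)e_n^2\|<\frac1n\quad\text{and}\quad
\varphi(c^*e_n^2c)<\frac1n\qquad(c\in F_n).
\end{equation}
Moreover, there is a nonzero $e_n^0\in B_+$ with $e_ne_n^0=e_n^0$.

The inclusion $A\subseteq A$ is excising. By the same two lemmas, there are a
positive contraction $f_n\in A$ and a nonzero $f_n^0\in A_+$ with
$f_nf_n^0=f_n^0$ and
\begin{equation}\label{eq:fn}
\|f_naf_n-\varphi(a)f_n^2\|<\frac1n\qquad
\bigl(a\in G_n\cup\{c^*e_n^2c:c\in F_n\}\bigr).
\end{equation}
Combining \eqref{eq:en} and \eqref{eq:fn}, we get
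\begin{equation}\label{eq:cross}
\|e_ncf_n\|^2=\|f_nc^*e_n^2cf_n\|<\frac2n\qquad(c\in F_n).
\end{equation}

Since $B$ supports $A$, some nonzero element of $B_+$ is Cuntz dominated by
$f_n^0$. By Lemma~\ref{lem:simple}(2), there is then a positive element $b_n$ of
norm one in $\overline{e_n^0Be_n^0}$ with $b_n\precsim f_n^0$. Note that
$e_nb_n=b_n$. Fix a continuous function $\chi\colon[0,1]\to[0,1]$ which equals
$0$ on $[0,1/2]$ and $1$ on $[3/4,1]$. We have $(b_n-1/4)_+=r^*f_n^0r$ for some
$r\in A$. Multiplying $r$ on the right by a suitable function of $b_n$, we find
$r_n\in A$ with $\chi(b_n)=r_n^*f_n^0r_n$. Put
\[
x_n=(f_n^0)^{1/2}r_n\qquad\text{and}\qquad h_n=4(b_n-3/4)_+.
\]
Then $h_n\in B_+$ has norm one and $x_n^*x_n=\chi(b_n)$. It follows that
\begin{equation}\label{eq:xn}
f_nx_n=x_n=x_ne_n\qquad\text{and}\qquad x_n^*x_nh_n=h_n.
\end{equation}

Let $M=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. Let
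$e,f,x,h\in M$ be the classes of the four sequences. By \eqref{eq:en},
\eqref{eq:fn} and \eqref{eq:cross}, for all $c\in C$ and $a\in A$ we have
\[
ece=\omega(c)e^2,\qquad faf=\varphi(a)f^2,\qquad ecf=fce=0.
\]
In particular $ef=0$, and $(e+f)c(e+f)=\omega(c)(e+f)^2$ for $c\in C$. So the
hereditary subalgebra $E=\overline{(e+f)M(e+f)}$ satisfies \eqref{eq:scalar}. By
\eqref{eq:xn}, the elements $x$ and $h$ belong to $E$, and $x^2=xefx=0$.

Put $z=\frac\pi2(x+x^*)$. Since $x^*h=x^*x^*xh=0$, we have $(x+x^*)h=xh$ and
$(x+x^*)xh=h$. Therefore $\exp(iz)h=ixh$. Apply Lemma~\ref{lem:commutant} to
obtain $y$, and put $u=\exp(iy)$. For $c\in F$ we have
$\|[u,c]\|\leq\|[y,c]\|<\ep$. Also $y^jh=z^jh$ for every $j\geq0$, so $uh=ixh$.
For $a\in A$, we conclude that
\[
hu^*auh=hx^*fafxh=\varphi(a)hx^*xh=\varphi(a)h^2.
\]
Lift $y$ to a bounded sequence $(y_n)$ of selfadjoint elements of $A$. For all
large $n$, the unitary $\exp(iy_n)$ and the element $h_n$ have the required
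properties.
\end{proof}

\begin{prp}\label{prp:generic}
Let $B$, $C$ and $A$ be simple separable unital infinite dimensional
C*-algebras, and suppose that $B\subseteq C$ is excising. Let
$\psi\colon C\to A$ be a unital homomorphism such that $\psi(B)$ supports $A$.
Let $\mathcal O$ be the set of homomorphisms which are approximately unitarily
equivalent to $\psi$, with the point-norm topology. Then
$\psi'(B)\subseteq A$ is excising for all $\psi'$ in a dense $G_\delta$ subset of
$\mathcal O$.
\end{prp}

\begin{proof}
Since $C$ is separable, $\mathcal O$ is completely metrizable. For a state
$\varphi$ of $A$, a finite set $G\subseteq A$ and $\eta>0$, let
$\mathcal U(\varphi,G,\eta)$ consist of those $\psi'\in\mathcal O$ for which
there is $h\in B_+$ of norm one with
\[
\|\psi'(h)a\psi'(h)-\varphi(a)\psi'(h)^2\|<\eta\qquad(a\in G).
\]
This set is open. We claim that it is dense.

Let $\psi_1\in\mathcal O$, let $F\subseteq C$ be finite, and let $0<\ep<\eta$.
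The map $\psi_1$ is injective and $\psi_1(B)$ supports $A$. So
Lemma~\ref{lem:rotation} applies to $\psi_1(B)\subseteq\psi_1(C)\subseteq A$,
with $\psi_1(F)$ in place of $F$. It provides a unitary $u$ and an element
$\psi_1(h)$. The map $\psi'=\Ad(u)\circ\psi_1$ is within $\ep$ of $\psi_1$ on
$F$, and
\[
\psi'(h)a\psi'(h)-\varphi(a)\psi'(h)^2
=u\bigl(\psi_1(h)u^*au\psi_1(h)-\varphi(a)\psi_1(h)^2\bigr)u^*.
\]
Thus $\psi'\in\mathcal U(\varphi,G,\eta)$, which proves the claim.

Now let $\varphi$ run through a countable weak* dense set of states, $G$ through
the finite subsets of a countable dense subset of $A$, and $\eta$ through the
positive rationals. By the Baire category theorem, the intersection of the sets
$\mathcal U(\varphi,G,\eta)$ is a dense $G_\delta$ set. For $\psi'$ in this
intersection, the set of states excised by $\psi'(B)$ is dense. It is also
closed, so it contains every state.
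\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If $\psi_j'$ is approximately unitarily equivalent to $\psi_j$ for all
$j\leq i$, then the two composite maps $A_0\to A_i$ are approximately unitarily
equivalent. Hence the image of one supports $A_i$ exactly when the image of the
other does.

Assume (2). By Lemma~\ref{lem:excise}(2), the inclusion is C*-irreducible, and
the image of $A_0$ in $A_q$ supports the image of each $A_i$. All the maps are
injective, so (1) follows from the preceding paragraph.

Assume (1). The inclusion $A_0\subseteq A_0$ is excising. Suppose that
$\psi_1',\ldots,\psi_{i-1}'$ have been chosen so that the image $B$ of $A_0$ in
$A_{i-1}$ is excising. By the first paragraph, $\psi_i(B)$ supports $A_i$.
Proposition~\ref{prp:generic} gives $\psi_i'$ such that
$\psi_i'(B)\subseteq A_i$ is excising. After $q$ steps we obtain (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
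Part (1) follows from Lemma~\ref{lem:simple}(3) and Theorem~\ref{thm:chain} with
$q=1$.

In (2), the conditions are necessary by Lemma~\ref{lem:excise}(2). Conversely,
let $B\subseteq C\subseteq A$, where $A$ and $B$ are UHF algebras and $B$
supports $C$. By Lemma~\ref{lem:simple}(3), $B$ supports $A$ as well. Apply
Theorem~\ref{thm:chain} with $q=2$.

In (3), necessity is clear. Sufficiency follows from (2), since any unital UHF
subalgebra supports $C$ by Lemma~\ref{lem:simple}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\subseteq C$ be as in Construction~\ref{ctn}. By
Proposition~\ref{prp:construction}, this inclusion is excising, and there is a
unital embedding $\psi\colon C\to\cQ$. By Lemma~\ref{lem:simple}(3), $\psi(B)$
supports $\cQ$. Proposition~\ref{prp:generic} gives a unital embedding
$\psi'\colon C\to\cQ$ such that $\psi'(B)\subseteq\cQ$ is excising. This
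inclusion is C*-irreducible by Lemma~\ref{lem:excise}(2), and
$\psi'(B)\cong\cQ$.

For $r\in[0,\infty]$, the intermediate algebra $\psi'(C^{(r/\kappa)})$ is a
simple AH algebra, and its radius of comparison is $r$ by
Proposition~\ref{prp:rc}. These algebras increase with $r$. The intermediate
algebra $\psi'(D)$ is not nuclear, by Proposition~\ref{prp:construction}(2).
\end{proof}

\end{document}
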